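\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\title{The largest and the smallest energy of a graph\\ with given order and size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The energy of a graph is the trace norm of its adjacency matrix. We determine asymptotically how large and how small it can be for a graph with $n$ vertices and average degree $d$. Whenever $d$ and $n-d$ tend to infinity, the maximum is
$$(1+o(1))\sqrt{nd(n-d)},$$
so the bound of Koolen and Moulton (2001) is asymptotically sharp at every edge density. This follows from a construction of optimal dense expanders of every order and degree: if $dn$ is even and $\min\{d,n-d\}/\sqrt n\to\infty$, then there is a $d$-regular graph on $n$ vertices whose nontrivial eigenvalues have absolute value at most
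$$(1+o(1))\sqrt{d(n-d)/n}.$$
This matches the trace bound, and the threshold $\sqrt n$ cannot be lowered. We also find the minimum energy up to $o(n)$. It is given by an explicit curve with one arc between any two consecutive Tur\'an densities.
\end{abstract}

\section{Introduction}

Consider a graph $G$ with $n$ vertices, $m$ edges and average degree $d=2m/n$, and write $\lambda_1\ge\dots\ge\lambda_n$ for the eigenvalues of its adjacency matrix $A$. Its \emph{energy} is
\[
\E(G)=|\lambda_1|+\dots+|\lambda_n|.
\]

Abiad, Coutinho, Juliano and Reijnders \cite{ACJR} used the semidefinite program (SDP)
\begin{equation}\label{eq:sdp}
\tfrac12\E(G)=\max\{\langle A,X\rangle : 0\preccurlyeq X\preccurlyeq I\}
\end{equation}
to make progress on Fajtlowicz's conjecture $\E(G)\ge 2(n-\alpha(G))$. Kumar and Pragada \cite{KP} have since proved the conjecture, and Mojallal \cite{Moj} has found the cases of equality. The least energy for a given order and independence number is therefore known.

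An older question, which goes back to McClelland \cite{McC}, asks for the extreme values of the energy for a given order and size. Denote them by $\E_{\max}(n,m)$ and $\E_{\min}(n,m)$. The purpose of this paper is to determine both asymptotically.

The standard upper bound is due to Koolen and Moulton \cite{KM}: if $d\ge1$, then
\begin{equation}\label{eq:KM}
\E(G)\le d+\sqrt{(n-1)d(n-d)}.
\end{equation}
Its sharpness has been studied mainly in two regimes. For density close to $1/2$, Hadamard matrices and Paley graphs attain it exactly or asymptotically \cite{KM,Hae,NikMax}. For sparse regular graphs, finite planes play this role \cite{vDHK,NikReg}. Nikiforov \cite{NikReg} also gives dense families at particular densities.

The obstacle at other densities is that near equality in \eqref{eq:KM} forces almost all eigenvalues to have almost the same absolute value, as in a symmetric design. Random graphs miss the bound by the factor $8/(3\pi)$ (see \cite{NikEn,NikReg}). The known families of symmetric designs \cite{IS} have limiting densities of a special arithmetic form, such as $1/q$ with $q$ a prime power. To our knowledge, no earlier construction covers an interval of densities. Our first theorem covers all of them.

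\begin{theorem}\label{thm:max}
For every $\varepsilon>0$ there is $d_0$ such that, if $d=2m/n$ satisfies $d_0\le d\le n-d_0$, then
\[
(1-\varepsilon)\sqrt{nd(n-d)}\le \E_{\max}(n,m)\le(1+\varepsilon)\sqrt{nd(n-d)}.
\]
When $d$ is an integer, some $d$-regular graph satisfies the lower bound.
\end{theorem}

Theorem \ref{thm:max} is a consequence of a stronger statement about individual eigenvalues. For a $d$-regular graph put $\lambda(G)=\max\{|\lambda_2|,|\lambda_n|\}$. Computing $\tr A^2$ gives the \emph{trace bound}
\begin{equation}\label{eq:trace}
\lambda(G)\ge\sqrt{\frac{d(n-d)}{n-1}}.
\end{equation}
Dense random graphs have nontrivial eigenvalues about twice as large. Our main result says that \eqref{eq:trace} is nevertheless the asymptotic truth throughout the dense range.

\begin{theorem}\label{thm:expander}
For every $\varepsilon>0$ there is $C$ such that, for all positive integers $n,d$ with $dn$ even and $C\sqrt n\le d\le n-C\sqrt n$, there is a $d$-regular graph $G$ on $n$ vertices with
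\[
\lambda(G)\le(1+\varepsilon)\sqrt{\frac{d(n-d)}{n}}.
\]
\end{theorem}

The range of degrees is best possible, in the sense that $C$ must tend to infinity as $\varepsilon\to0$ (Proposition \ref{prop:threshold}). As a further application we obtain the second-order term in the minimum number of $4$-cycles in a graph of given order and size (Corollary \ref{cor:C4}).

The new part of Theorem \ref{thm:expander} is the case of constant density. Like the constructions of Wallis \cite{Wal}, McFarland \cite{McF} and Fon-Der-Flaass \cite{FdF}, ours assembles a matrix from blocks that act on different characters of a vector space. In those constructions all nonzero nontrivial Fourier coefficients of a block have the same modulus, which restricts the density. We allow different moduli, and compensate by repeating each coefficient a different number of times. To our understanding, equalising Fourier coefficients and then packing their frequencies is also the plan behind the recent construction of flat $\pm1$ polynomials \cite{OAI}, which corresponds to density $1/2$. We use no result from there. For degrees $d=o(n)$ we start from a variant of the graphs of F\"uredi \cite{Fur}.

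We turn to the minimum. The classical bounds are $\E(G)\ge2\sqrt m$ and $\E(G)\ge4m/n$ \cite{CCGH}. The first is attained by complete bipartite graphs and the second by regular complete multipartite graphs. Let $k\ge1$ be an integer and let $1-\frac1k\le p\le1-\frac1{k+1}$. Define $x\ge y\ge0$ and $\rho(p)$ by
\begin{equation}\label{eq:rho}
\begin{gathered}
kx+y=1,\qquad kx^2+y^2=1-p,\\
\rho(p)=\tfrac12\Big((k-1)x+\sqrt{(k-1)^2x^2+4kxy}\Big),
\end{gathered}
\end{equation}
and put $\rho(1)=1$.

\begin{theorem}\label{thm:min}
Every graph with $n$ vertices and $m$ edges satisfies
\[
\E(G)\ge 2n\,\rho(2m/n^2).
\]
Moreover, $\E_{\min}(n,m)=2n\,\rho(2m/n^2)+o(n)$ as $n\to\infty$, uniformly in $m$.
\end{theorem}

This inequality coincides with $\E(G)\ge2\sqrt m$ for $p\le1/2$ and with $\E(G)\ge4m/n$ at the Tur\'an densities $p=1-1/k$. At every other density it improves on both. We derive it from Razborov's theorem on the minimum density of triangles \cite{Raz}.

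In Section \ref{sec:sdp} we use the SDP \eqref{eq:sdp} to reduce Theorem \ref{thm:max} to Theorem \ref{thm:expander}. Section \ref{sec:dense} contains the main construction, and Section \ref{sec:sparse} supplements it at small densities. Section \ref{sec:round} turns the resulting matrices into regular graphs and completes the proof of Theorem \ref{thm:expander}. We prove Theorem \ref{thm:min} in Section \ref{sec:min} and list some open questions in Section \ref{sec:conclusion}. Throughout, $\|\cdot\|$ is the operator norm, $J$ is the all-ones matrix and $\one$ is the all-ones vector.

\section{The SDP bound and the maximum energy}\label{sec:sdp}

The following estimate is a weak form of bounds of Nikiforov \cite{NikEn} and of Abiad et al.\ \cite[Theorem 1.5]{ACJR}.

\begin{lemma}\label{lem:sdp}
If $G$ is $d$-regular with $d\ge1$, then $\E(G)\ge d(n-d)/\lambda(G)$.
\end{lemma}
\begin{proof}
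The matrix $W=A-\frac dnJ$ has norm $\lambda(G)$. Hence $X=\frac12(I+W/\lambda(G))$ is feasible for \eqref{eq:sdp}, and its value is $d(n-d)/(2\lambda(G))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}, assuming Theorem \ref{thm:expander}]
Put $\sigma=\sqrt{nd(n-d)}$ and $d_*=\min\{d,n-d\}$. Since $\sigma\ge n\sqrt{d_*/2}$, errors of size $O(n)$ are $o(\sigma)$ as $d_*\to\infty$. In particular, \eqref{eq:KM} gives the upper bound. For the lower bound, fix $\varepsilon$, take $C$ from Theorem \ref{thm:expander}, and suppose first that $d$ is an integer. Note that $dn=2m$ is even.

If $d_*\ge C\sqrt n$, then Theorem \ref{thm:expander} and Lemma \ref{lem:sdp} give a $d$-regular graph with energy at least $\sigma/(1+\varepsilon)$.

Suppose that $d<C\sqrt n$, and let $n_0$ be the least even integer with $n_0\ge d^{3/2}$. For large $d$ we have $n>d^2/C^2\ge n_0$. We can therefore write $n$ as a sum of integers $n_i\in[n_0,2n_0)$, all but at most one of which equal $n_0$. Each $dn_i$ is even, and $C\sqrt{n_i}\le d\le n_i/2$ for large $d$. The previous case applies to each pair $(n_i,d)$. The disjoint union of the resulting graphs has energy at least
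\[
\frac1{1+\varepsilon}\sum_i n_i\sqrt{d(1-d/n_i)}\ge\frac{\sqrt{1-d^{-1/2}}}{1+\varepsilon}\,\sigma .
\]

If $n-d<C\sqrt n$, take the complement of the graph just built for the degree $n-1-d$. Complementation changes the energy by at most the trace norm of $J-I$, which is less than $2n$. Replacing $d$ by $n-1-d$ changes $\sigma$ by a factor $1+o(1)$.

Finally, for arbitrary $m$, choose an even integer $d'\in(d-2,d]$ and add fewer than $n$ edges to the $d'$-regular graph found above. The perturbation has Frobenius norm at most $\sqrt{2n}$, so its trace norm is at most $2n$. Since $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

The next observation explains the threshold $\sqrt n$ in Theorem \ref{thm:expander}.

\begin{proposition}\label{prop:threshold}
Let $G$ be $d$-regular with $d\ge1$, and let $\theta$ be the fractional part of $d(d-1)/(n-1)$. Then
\[
\lambda(G)^2\ge\frac{d(n-d)}n+\frac{n(n-1)}{d(n-d)}\,\theta(1-\theta).
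\]
\end{proposition}
\begin{proof}
With $W=A-\frac dnJ$ we have $W^2=A^2-\frac{d^2}nJ$, whose diagonal entries equal $d(n-d)/n$. The off-diagonal entries of $A^2$ are integers with mean $d(d-1)/(n-1)$, so their variance is at least $\theta(1-\theta)$. Therefore
\[
\lambda(G)^2\,d(n-d)=\|W\|^2\tr W^2\ge\tr W^4\ge\frac{d^2(n-d)^2}n+n(n-1)\theta(1-\theta).\qedhere
\]
\end{proof}

Thus, if $d\to\infty$ and $d^2/n$ converges to a finite limit that is not a positive integer, then $\lambda(G)$ exceeds the trace bound by a factor bounded away from $1$.

\section{Constant density and packings of frequencies}\label{sec:dense}

In this section and the next we work with symmetric $0/1$-matrices whose diagonal is unrestricted. Our aim here is the following.

\begin{proposition}\label{prop:dense}
Let $\ell$ be an odd prime, let $1\le a\le\ell-1$ be an integer, and put $p=a(\ell-1)/\ell^2$. For every $\varepsilon>0$ and all sufficiently large $n$, there is a symmetric $0/1$-matrix $M$ of order $n$ with
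\[
\|M-pJ\|\le(1+\varepsilon)\sqrt{p(1-p)n}.
\]
\end{proposition}

Write $\F=\F_\ell$ and $\omega=e^{2\pi\mathrm{i}/\ell}$. The proof has three ingredients: a $0/1$-valued function of density $p$, matrices that are close to complex Hadamard matrices, and a packing lemma.

Choose pairwise non-parallel nonzero vectors $v_0,\dots,v_\ell\in\F^2$. For each $s\in\{0,\dots,\ell\}$, let $t_s$ be a nonzero linear form on $\F^2$ with $t_s(v_s)=0$, and let $w_s$ be a vector with $t_s(w_s)=1$. Note that $t_s(v_{s'})\ne0$ for $s'\ne s$. Let $F\colon\F^2\to\{0,1\}$ be the indicator function of the nonzero multiples of $v_0,\dots,v_{a-1}$.

\begin{lemma}\label{lem:F}
Put $\gamma_s=(\ell-a)/\ell^2$ for $s<a$ and $\gamma_s=-a/\ell^2$ for $s\ge a$. Then
\[
F(z)=p+\sum_{s=0}^{\ell}\sum_{r\in\F^*}\gamma_s\,\omega^{r\,t_s(z)}
\qquad\text{and}\qquad
(\ell-1)\sum_{s=0}^\ell\gamma_s^2=p(1-p).
\]
\end{lemma}
\begin{proof}
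The forms $rt_s$ with $r\in\F^*$ run once through the nonzero linear forms. The line spanned by $v_s$ has indicator function $\ell^{-1}\sum_{r\in\F}\omega^{rt_s(z)}$, and the origin has indicator function $\ell^{-2}(1+\sum_s\sum_{r\in\F^*}\omega^{rt_s(z)})$. Adding the first $a$ lines and subtracting $a$ times the origin gives the expansion. The second identity is Parseval's formula.
\end{proof}

We shall use two standard facts. First, for a function $g$ on a finite abelian group, the singular values of the matrix $(g(u+u'))_{u,u'}$ are the numbers $|\sum_u g(u)\psi(u)|$, where $\psi$ runs through the characters of the group. Second, if $\psi$ is an additive and $\chi$ a multiplicative character of $\F_q$, not both trivial, then the Gauss sum satisfies
\begin{equation}\label{eq:gauss}
\Big|\sum_{u\ne0}\psi(u)\chi(u)\Big|\le\sqrt q .
\end{equation}
We write $\ind u$ for the discrete logarithm of $u\in\F_q^*$ to a fixed primitive root.

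\begin{lemma}\label{lem:H}
Let $q\equiv1\pmod\ell$ be a prime. There is a function $h\colon\F_q\to\F$ such that, for every $r\in\F^*$, the matrix $(\omega^{r\,h(u+u')})_{u,u'\in\F_q}$ has norm at most $\sqrt q+1$.
\end{lemma}
\begin{proof}
Put $h(u)=\ind u\bmod\ell$ for $u\ne0$, and $h(0)=0$. On $\F_q^*$ the function $\omega^{rh}$ is a nontrivial multiplicative character. Apply \eqref{eq:gauss}; the term $u=0$ contributes at most $1$.
\end{proof}

The packing lemma rests on the theorem of Frankl, R\"odl and Pippenger \cite{FR,PS}, in the following form. For all $\kappa\ge2$ and $\delta>0$ there is $\eta>0$ with this property: if a $\kappa$-uniform hypergraph is regular of degree $\Delta>0$, and any two vertices lie in at most $\eta\Delta$ common edges, then it has a matching covering at least a fraction $1-\delta$ of the vertices.

\begin{lemma}\label{lem:pack}
Let $T\subseteq\F^k\setminus\{0\}$ be closed under multiplication by $\F^*$, with $|T|>\ell-1$, and let $\delta>0$. For all sufficiently large $D$ there are injective linear maps $\iota_1,\dots,\iota_B\colon\F^k\to\F^D$ such that the sets $\iota_b(T)$ are pairwise disjoint and $B|T|\ge(1-\delta)\ell^D$.
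\end{lemma}
\begin{proof}
Form a hypergraph on the $N=(\ell^D-1)/(\ell-1)$ points of the projective space of $\F^D$. Its edges are the point sets determined by $\iota(T)$, for injective linear maps $\iota$. It is $\kappa$-uniform with $\kappa=|T|/(\ell-1)$. The group $\mathrm{GL}_D(\F)$ preserves the edge set and is $2$-transitive on points. Hence the hypergraph is regular, of degree $\Delta$ say, and every pair of points lies in exactly $\Delta(\kappa-1)/(N-1)$ edges. For large $D$, the theorem above gives a matching that covers a fraction $1-\delta/2$ of the points.
\end{proof}

We now combine these. The coefficient $\gamma_s$ will appear in square blocks of side $q_s$ that carry the pattern of Lemma \ref{lem:H}. It will then produce singular values proportional to $|\gamma_s|\sqrt{q_s}$, so we take $q_s$ proportional to $\gamma_s^{-2}$.

\begin{proof}[Proof of Proposition \ref{prop:dense}]
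Fix a small $\delta>0$. By the prime number theorem for arithmetic progressions, there is $Q_0$ such that for every real $Q\ge Q_0$ we can choose primes $q_0,\dots,q_\ell\equiv1\pmod\ell$, not necessarily distinct, with
\begin{equation}\label{eq:qs}
Q\le\gamma_s^2q_s\qquad\text{and}\qquad|\gamma_s|(\sqrt{q_s}+1)\le(1+\delta)\sqrt Q .
\end{equation}
Let $h_s\colon\F_{q_s}\to\F$ be given by Lemma \ref{lem:H}. Put $U=\prod_s\F_{q_s}$ and $U_s=\prod_{s'\ne s}\F_{q_{s'}}$. For $i\in U$, let $i^s\in U_s$ be obtained by deleting the coordinate $i_s$.

\medskip\noindent\emph{The frequencies.}
Let $k=\sum_sq_s$, and label a basis of $\F^k$ as $e_{s,u}$, with $0\le s\le\ell$ and $u\in\F_{q_s}$. For $0\le s\le\ell$, $r\in\F^*$ and $f\in U_s$, define
\[
\tau(s,r,f)=r\sum_{s'\ne s}t_s(v_{s'})\,e_{s',f_{s'}} .
\]
These vectors are nonzero and distinct: the support determines $s$ and $f$, and any nonzero coordinate then determines $r$. Let $T$ be the set of all of them. By \eqref{eq:qs} and Lemma \ref{lem:F},
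\begin{equation}\label{eq:T}
|T|=(\ell-1)|U|\sum_s\frac1{q_s}\le\frac{p(1-p)}{Q}\,|U| .
\end{equation}
For large $D$, take $\iota_1,\dots,\iota_B$ from Lemma \ref{lem:pack} and put $\xi(b,s,r,f)=\iota_b(\tau(s,r,f))$. The vectors $\xi(b,s,r,f)\in\F^D$ are all distinct.

\medskip\noindent\emph{The matrix.}
For $b\in[B]$ and $i\in U$, define a linear map $L_{b,i}\colon\F^D\to\F^2$ by
\[
L_{b,i}(x)=\sum_s\big(\iota_b(e_{s,i_s})\cdot x\big)\,v_s .
\]
Since $t_s(v_s)=0$, we have
\begin{equation}\label{eq:L}
r\,t_s(L_{b,i}(x))=\xi(b,s,r,i^s)\cdot x ,
\end{equation}
which does not depend on the coordinate $i_s$. Let $M_0$ be the matrix indexed by $[B]\times U\times\F^D$ with entries
\[
M_0\big((b,i,x),(c,j,y)\big)=F\Big(L_{c,j}(x)+L_{b,i}(y)+\sum_sh_s(i_s+j_s)\,w_s\Big).
\]
It is a symmetric $0/1$-matrix. By \eqref{eq:T}, its order is
\begin{equation}\label{eq:order}
B|U|\ell^D\ge(1-\delta)\frac{\ell^{2D}|U|}{|T|}\ge(1-\delta)\frac{\ell^{2D}Q}{p(1-p)} .
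\end{equation}

\noindent\emph{The norm.}
Expand $F$ by Lemma \ref{lem:F}, and split the term $(s,r)$ according to the values of $b$, $f=i^s$, $c$ and $g=j^s$. This gives
\[
M_0-pJ=\sum_{s,r}\ \sum_{b,c\in[B]}\ \sum_{f,g\in U_s}\gamma_s\,K_{s,r,b,f,c,g}.
\]
Here $K=K_{s,r,b,f,c,g}$ is supported on the rows $(b,i,x)$ with $i^s=f$ and the columns $(c,j,y)$ with $j^s=g$. By \eqref{eq:L} and $t_s(w_s)=1$, its entries there are
\[
\zeta\;\omega^{r\,h_s(i_s+j_s)}\;\omega^{\xi(c,s,r,g)\cdot x}\;\omega^{\xi(b,s,r,f)\cdot y},
\]
where $\zeta=\prod_{s'\ne s}\omega^{r\,t_s(w_{s'})h_{s'}(f_{s'}+g_{s'})}$ is a constant of modulus $1$. On its support, $K$ is thus the tensor product of the matrix of Lemma \ref{lem:H} with a rank-one matrix of norm $\ell^D$. Hence $\|K\|\le\ell^D(\sqrt{q_s}+1)$.

We claim that two summands with different indices have orthogonal column spaces. Every column of $K$ depends on $x$ only through the factor $\omega^{\xi(c,s,r,g)\cdot x}$. If the two summands differ in $(c,s,r,g)$, these factors are distinct characters of $\F^D$, and summing over $x$ gives orthogonality. Otherwise the summands have the same $s$ and differ in $(b,f)$, so they are supported on disjoint sets of rows. This proves the claim. The same argument with $(b,f)$ and $(c,g)$ exchanged shows that the row spaces are orthogonal.

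The norm of the sum is therefore the largest norm of a summand, and \eqref{eq:qs} yields
\begin{equation}\label{eq:norm}
\|M_0-pJ\|\le(1+\delta)\,\ell^D\sqrt Q .
\end{equation}

\noindent\emph{The order.}
Restrict $Q$ to the finitely many numbers $Q_0(1+\delta)^e\le\ell^2Q_0$ with $e\ge0$ an integer. Only finitely many sets $T$ then occur, so one lower bound on $D$ serves for all of them. For every large $n$ we can choose such a $Q$ and a large $D$ with
\[
n\le(1-\delta)\frac{\ell^{2D}Q}{p(1-p)}\le(1+\delta)n .
\]
By \eqref{eq:order}, $M_0$ has a principal submatrix $M$ of order $n$. By \eqref{eq:norm},
\[
\|M-pJ\|\le(1+\delta)^{3/2}(1-\delta)^{-1/2}\sqrt{p(1-p)n},
\]
which is the required bound when $\delta$ is small enough.
\end{proof}

\section{Small density and F\"uredi graphs}\label{sec:sparse}

At small densities a classical construction suffices, provided that its parameters are sufficiently dense. To check this we use a case of a theorem of Bombieri, Friedlander and Iwaniec \cite[Theorem 9]{BFI}. Let $\Psi(X;k)$ be the sum of the von Mangoldt function over the integers up to $X$ that are congruent to $1$ modulo $k$. Then
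\begin{equation}\label{eq:BFI}
\sum_{k\le Y}\Big(\Psi(X;k)-\frac{X}{\varphi(k)}\Big)=O\Big(\frac X{\log X}\Big)\qquad\text{uniformly for }Y\le X^{2/3}.
\end{equation}

\begin{lemma}\label{lem:primes}
For every $\eta\in(0,1)$ there is $K_0$ such that, for all real $K,L\ge K_0$, there are integers $k\in[K,(1+\eta)K]$ and $t\in[L,(1+\eta)L]$ for which $kt+1$ is a prime power.
\end{lemma}
\begin{proof}
By symmetry, assume that $K\le L$. Put $\beta=\eta/4$ and $X=(1+\beta)KL+1$. Four applications of \eqref{eq:BFI} give
\[
\sum_{K<k\le(1+\beta)K}\big(\Psi((1+\beta)X;k)-\Psi(X;k)\big)=\sum_{K<k\le(1+\beta)K}\frac{\beta X}{\varphi(k)}+O\Big(\frac X{\log X}\Big).
\]
For large $K_0$ the main term is at least $\beta^2X/4$, so the left side is positive. Hence there are $k\in(K,(1+\beta)K]$ and a prime power $q\in(X,(1+\beta)X]$ with $k\mid q-1$. The integer $t=(q-1)/k$ satisfies $L\le t\le(1+\beta)X/K\le(1+\eta)L$.
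\end{proof}

We can now treat all densities uniformly.

\begin{proposition}\label{prop:seed}
For every $\delta\in(0,1)$ there is $C_1$ such that, whenever $C_1/\sqrt n\le p\le1/2$, there are $p'\in[(1-\delta)p,p]$ and a symmetric $0/1$-matrix $M$ of order $n$ with
\[
\|M-p'J\|\le(1+\delta)\sqrt{p(1-p)n}.
\]
\end{proposition}
\begin{proof}
Put $\eta=\delta/4$, and take $K_0\ge1/\eta$ as in Lemma \ref{lem:primes}.

Suppose first that $p>1/K_0$, and fix a prime $\ell\ge K_0/\eta$. Let $p'$ be the largest number of the form $a(\ell-1)/\ell^2$, with $a$ an integer, that does not exceed $p$. Then $p-p'<1/\ell\le\eta p$ and $1\le a\le\ell-1$. Also $p'(1-p')\le p(1-p)$. There are finitely many possible values of $a$, and $n\ge4C_1^2$. So Proposition \ref{prop:dense} applies once $C_1$ is large.

Now suppose that $p\le1/K_0$, and let $C_1^2\ge K_0$. Apply Lemma \ref{lem:primes} with $K=1/p$ and $L=p^2n$, and put $q=kt+1$. In the group $\F_q\times\mathbb Z_k$, consider the set
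\[
S=\{(u,\ \ind u\bmod k):u\in\F_q^*\}.
\]
Let $M_0$ be the matrix indexed by this group whose entry $(z,z')$ is $1$ if $z+z'\in S$, and $0$ otherwise. Its order is $qk\ge K^2L=n$. Put $p'=(q-1)/(qk)$. The nontrivial character sums over $S$ are Gauss sums, so \eqref{eq:gauss} gives $\|M_0-p'J\|\le\sqrt q$. Finally, $(1-2\eta)p\le p'\le p$ and
\[
q\le(1+\eta)^3pn\le\frac{(1+\eta)^3}{1-\eta}\,p(1-p)n\le(1+\delta)^2p(1-p)n .
\]
Any principal submatrix of $M_0$ of order $n$ is as required.
\end{proof}

\section{Rounding and regular graphs}\label{sec:round}

It remains to correct the degrees without losing more than a factor $1+o(1)$ in the norm. Let $\Pi=I-J/n$, and put $\nu(A)=\|\Pi A\Pi\|$ for a symmetric matrix $A$ of order $n$. This is a seminorm, and $\nu(A)\le\|A-pJ\|$ for every real $p$. If $A$ is the adjacency matrix of a regular graph $G$, then $\nu(A)=\lambda(G)$. We write $\nu(G)$ for $\nu(A)$.

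Suppose that all row sums of $A$ are within $\Delta$ of a real number $d$. Put $p=d/n$ and $z=A\one-d\one$. Expanding $\Pi(A-pJ)\Pi$ gives
\begin{equation}\label{eq:R}
\Pi A\Pi=A-pJ+R,\qquad R=\frac{\one^Tz}{n^2}J-\frac{z\one^T+\one z^T}n,\qquad|R_{ij}|\le\frac{3\Delta}n .
\end{equation}

We also need a bound of Bandeira and van Handel \cite[Corollary 3.12 and Remark 3.13]{BvH}. Let $X$ be a symmetric random matrix of order $n\ge2$ whose entries on and above the diagonal are independent, centred and at most $1$ in absolute value. Then, for an absolute constant $c_0$,
\begin{equation}\label{eq:BvH}
\mathbb E\|X\|\le c_0\Big(\max_i\Big(\sum_j\mathbb EX_{ij}^2\Big)^{1/2}+\sqrt{\log n}\Big).
\end{equation}

\begin{lemma}\label{lem:round}
There is an absolute constant $c$ with the following property. Let $n\ge3$, and let $d$ and $\Delta$ be real numbers with $\log n\le\Delta\le d/3\le n/6$. Let $G$ be a graph on $n$ vertices whose degrees are within $\Delta$ of $d$. Then there is a graph $G'$ on $n$ vertices whose degrees are within $c\sqrt{\Delta\log n}$ of $d$, and such that $\nu(G')\le\nu(G)+c\sqrt\Delta$.
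\end{lemma}
\begin{proof}
Put $p=d/n$ and $\theta=3\Delta/d\le1$, and define
\[
P=pJ+(1-\theta)\Pi A\Pi=(1-\theta)A+\theta pJ+(1-\theta)R .
\]
Then $P\one=d\one$ and $\nu(P)\le\nu(A)$. By \eqref{eq:R} we have $|R_{ij}|\le\theta p$, so
\[
0\le P_{ij}-(1-\theta)A_{ij}\le2\theta p\le\theta .
\]
In particular $0\le P_{ij}\le1$, and for every $i$,
\[
\sum_jP_{ij}(1-P_{ij})\le\sum_j|P_{ij}-A_{ij}|\le\theta(d+\Delta)+2\theta d\le12\Delta .
\]

Form $G'$ by including each edge $ij$ independently with probability $P_{ij}$. Let $A'$ be its adjacency matrix and let $X=A'-\mathbb EA'$. By \eqref{eq:BvH} and Markov's inequality, $\|X\|=O(\sqrt\Delta)$ with probability at least $2/3$. By Bernstein's inequality, each row sum of $X$ exceeds $10\sqrt{\Delta\log n}$ in absolute value with probability at most $2n^{-3}$. So both bounds hold, for all rows, with positive probability. The matrix $\mathbb EA'$ differs from $P$ only on the diagonal, which changes $\nu$ and each row sum by at most $1$.
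\end{proof}

\begin{lemma}\label{lem:switch}
Let $n\ge30$, and let $d\le n/2$ and $\Delta$ be positive integers with $dn$ even. Let $G$ be a graph on $n$ vertices with all degrees in $[d-\Delta,d]$ and with $\nu(G)+24\Delta<d/3$. Then there is a $d$-regular graph $G'$ on $n$ vertices with $\lambda(G')\le\nu(G)+21\Delta$.
\end{lemma}
\begin{proof}
The total deficiency $\sum_v(d-\deg v)$ is even and at most $n\Delta$. While it is positive, choose two deficient vertices $u$ and $v$, allowing $u=v$ if $u$ lacks at least two edges. Find an edge $xy$ such that $x,y\notin\{u,v\}$, $x\not\sim u$ and $y\not\sim v$, and such that each of $x$ and $y$ has so far served fewer than $10\Delta$ times as an end of a deleted edge. Delete $xy$ and add $ux$ and $vy$. This reduces the total deficiency by $2$ and keeps all degrees at most $d$.

At any stage, each vertex has been involved in at most $\Delta+20\Delta$ additions and deletions. The current adjacency matrix $A'$ therefore satisfies $\|A'-A\|\le21\Delta$. This gives the conclusion, provided that the edge $xy$ always exists.

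There are at most $n\Delta/2$ steps, so at most $n/10$ vertices have served $10\Delta$ times. The sets $X$ and $Y$ of admissible choices for $x$ and $y$ thus have size at least $n-d-2-n/10\ge n/3$. With $p=d/n$, \eqref{eq:R} gives $\|A'-pJ\|\le\nu(G)+24\Delta<d/3$. Consequently
\[
\one_X^TA'\one_Y>\sqrt{|X||Y|}\,\Big(p\sqrt{|X||Y|}-\frac d3\Big)\ge0,
\]
so there is an edge between $X$ and $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expander}]
Complementation changes $\lambda(G)$ by at most $1$. Also, if $d>n/2$, then $d'=n-1-d$ satisfies $d'(n-d')\le d(n-d)$, and $d'n$ is even. So we may assume that $C\sqrt n\le d\le n/2$. Fix $\delta\in(0,1/12)$, and let $C$ be large in terms of $\delta$. Then $d\ge2C^2$ is large, and $\log n\le2\log d$. Put
\[
p=d/n,\qquad\sigma=\sqrt{d(n-d)/n},\qquad b=\lfloor\delta d\rfloor,\qquad N=n+b .
\]
Note that $\sqrt{d/2}\le\sigma\le\sqrt d$.

Proposition \ref{prop:seed} gives $p'$ and a matrix $M$ of order $N$ with
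\[
\|M-p'J\|\le(1+\delta)^{3/2}\sigma\le2\sqrt d\qquad\text{and}\qquad|p'N-d|\le\delta d .
\]
The vector $(M-p'J)\one$ has squared length at most $8dn$. Hence the number of rows of $M$ whose sum differs from $p'N$ by more than $\delta d$ is at most
\[
\frac{8n}{\delta^2d}\le\frac{8d}{\delta^2C^2}\le b .
\]
Delete $b$ indices, including those of all such rows, and replace the diagonal by zeros. We obtain a graph $G_1$ on $n$ vertices whose degrees are within $4\delta d$ of $d$, and with $\nu(G_1)\le(1+\delta)^{3/2}\sigma+1$.

Apply Lemma \ref{lem:round} to $G_1$ with $\Delta=4\delta d$. The resulting graph $G_2$ has degrees within $O(\sqrt{d\log d})$ of $d$, and hence within $d^{2/3}$ of $d-d^{2/5}$. Apply the lemma again, with target degree $d-d^{2/5}$ and $\Delta=d^{2/3}$. Since $c\,d^{1/3}\sqrt{\log n}\le d^{2/5}$, we get a graph $G_3$ with all degrees in $[d-2d^{2/5},d]$ and with
\[
\nu(G_3)\le(1+\delta)^{3/2}\sigma+1+2c\sqrt{\delta d}+c\,d^{1/3}.
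\]
Finally, Lemma \ref{lem:switch} with $\Delta=\lceil2d^{2/5}\rceil$ gives a $d$-regular graph $G$ with
\[
\lambda(G)\le\big((1+\delta)^{3/2}+3c\sqrt\delta\,\big)\sigma+O(d^{2/5}).
\]
This is at most $(1+\varepsilon)\sigma$ if $\delta$ is small enough and then $C$ is large enough.
\end{proof}

The same graphs are also asymptotically extremal for the number of $4$-cycles.

\begin{corollary}\label{cor:C4}
Let $d\le n/2$ be an integer with $dn$ even, and suppose that $d/\sqrt n\to\infty$. The minimum number of $4$-cycles in a graph with $n$ vertices and $dn/2$ edges is
\[
\frac18\Big(d^4-2nd^2+(1+o(1))\frac{d^2(n-d)^2}n\Big).
\]
\end{corollary}
\begin{proof}
Eight times the number of $4$-cycles equals $\tr A^4-2\sum_v(\deg v)^2+nd$. With $\mu=\lambda_1^2\ge d^2$, we have $\sum_v(\deg v)^2\le n\mu$ and $\tr A^4\ge\mu^2+(nd-\mu)^2/n$. The function $\mu^2-2n\mu+(nd-\mu)^2/n$ is increasing for $\mu\ge n+d$, and its value at $\mu=d^2$ gives the lower bound. For the upper bound, the graphs of Theorem \ref{thm:expander} satisfy
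\[
\tr A^4\le d^4+\lambda(G)^2d(n-d)=d^4+(1+o(1))\frac{d^2(n-d)^2}n.\qedhere
\]
\end{proof}

\section{Triangles and the minimum energy}\label{sec:min}

Fix $p\in[0,1)$, and let $k,x,y$ and $\rho=\rho(p)$ be as in \eqref{eq:rho}. Put $w=(x,\dots,x,y)\in\mathbb R^{k+1}$. Let $W$ be the matrix with zero diagonal and off-diagonal entries $\sqrt{w_iw_j}$. Its eigenvalues are $-x$, with multiplicity $k-1$, and the two roots $\rho$ and $-z$ of
\[
\lambda^2-(k-1)x\lambda-kxy=0 .
\]
The left side equals $kx(x-y)\ge0$ at $\lambda=-x$, so $0\le z\le x$. From $\tr W=0$ and $\tr W^2=p$ we get
\begin{equation}\label{eq:moments}
(k-1)x+z=\rho,\qquad(k-1)x^2+z^2=p-\rho^2 .
\end{equation}
The Rayleigh quotient of $(\sqrt{w_i})_i$ shows that $p\le\rho\le1$, with $\rho=p$ exactly at the Tur\'an densities. In particular, $\rho$ is continuous on $[0,1]$.

Razborov's theorem \cite{Raz} says that complete multipartite graphs with class proportions $w$ asymptotically minimise the density of triangles at edge density $p$. Applied to blow-ups of $G$, it shows that every graph with $2m/n^2=p$ satisfies
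\begin{equation}\label{eq:Raz}
n^{-3}\tr A^3\ge\tr W^3=\rho^3-(k-1)x^3-z^3 .
\end{equation}
To pass from \eqref{eq:Raz} to the energy we need an elementary inequality.

\begin{lemma}\label{lem:cubes}
Let $r\ge0$ be an integer and let $0\le z\le x$. If finitely many nonnegative numbers $\beta_j$ satisfy $\sum\beta_j\le rx+z$ and $\sum\beta_j^2\ge rx^2+z^2$, then $\sum\beta_j^3\ge rx^3+z^3$.
\end{lemma}
\begin{proof}
For $t\ge0$, let $N(t)$ be the number of $\beta_j$ exceeding $t$. Let $N_0(t)$ be the corresponding count for the list consisting of $z$ and $r$ copies of $x$, and put $g=N-N_0$. The hypotheses say that $\int_0^\infty g\,dt\le0$ and $\int_0^\infty tg\,dt\ge0$. We must show that $\int_0^\infty t^2g\,dt\ge0$.

On $[0,x)$ we have $N_0\in\{r,r+1\}$. Since $N$ is nonincreasing and integer-valued, there is $t_1\in[0,x]$ with $N\ge r+1$ on $[0,t_1)$ and $N\le r$ on $(t_1,x)$. Thus $g\ge0$ on $[0,t_1)$, $g\le0$ on $(t_1,x)$ and $g\ge0$ on $(x,\infty)$. It follows that $(t-t_1)(t-x)g(t)\ge0$ for all $t\ge 0$, whence
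\[
\int_0^\infty t^2g\,dt\ge(t_1+x)\int_0^\infty tg\,dt-t_1x\int_0^\infty g\,dt\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Put $p=2m/n^2$ and $h=\E(G)/(2n)$. Let $\alpha_i$ be the positive and $-\beta_j$ the negative eigenvalues of $A/n$. Then $\sum\alpha_i=\sum\beta_j=h$ and $\sum\alpha_i^2+\sum\beta_j^2=p$.

Suppose that $h<\rho$. Then $\sum\beta_j\le\rho$ and $\sum\beta_j^2\ge p-h^2\ge p-\rho^2$. By \eqref{eq:moments} and Lemma \ref{lem:cubes}, we get $\sum\beta_j^3\ge(k-1)x^3+z^3$. Since also $\sum\alpha_i^3\le h^3<\rho^3$, this contradicts \eqref{eq:Raz}. Hence $h\ge\rho$.

For the matching upper bound, observe that any $n$-vertex graph $H$ with at least $m$ edges has a spanning subgraph with exactly $m$ edges and energy at most $\E(H)+2\sqrt n$. Indeed, isolate vertices one at a time for as long as at least $m$ edges remain, and then delete some edges at one further vertex. The first operation does not increase the energy, by interlacing. The second adds at most the energy of a star.

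By compactness it suffices to consider sequences with $2m/n^2\to p$. If $p=1$, take $H=K_n$. If $p<1$, fix $p_1\in(p,1)$, and let $H$ be complete multipartite with class proportions tending to the vector $w$ associated with $p_1$. For large $n$ it has at least $m$ edges, and $\E(H)/n$ tends to the trace norm of the corresponding matrix $W$, which is $2\rho(p_1)$. Now let $p_1\to p$ and use the continuity of $\rho$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorems \ref{thm:max} and \ref{thm:min} locate both ends of the range of the energy at every edge density, and Theorem \ref{thm:expander} identifies the best possible spectral expansion of dense regular graphs. For those expanders, the feasible solution of \eqref{eq:sdp} in Lemma \ref{lem:sdp} is asymptotically optimal. It lies in the span of $I$, $A$ and $J$, which is the restricted class of solutions studied in \cite{ACJR}.

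All of these sharpness results are asymptotic, and several questions remain.
\begin{itemize}
\item Are the limiting densities of graphs with equality in \eqref{eq:KM} dense in $[0,1]$? The same can be asked of symmetric designs. The construction of Section \ref{sec:dense} never uses the zero frequency, and this is one obstacle to making it exact.
\item How fast can the error in Theorem \ref{thm:expander} decay at a fixed density such as $2/5$? We have made no attempt to quantify it.
\item What is the least value of $\lambda(G)/\sqrt d$ when $d^2/n$ tends to a constant that is not a positive integer? Proposition \ref{prop:threshold} gives a lower bound greater than $1$.
\end{itemize}

\end{document}
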